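\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\<{\langle}
\def\>{\rangle}
\def\C{\mathcal{C}}
\def\St{{\rm{St}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{Logarithmic Presentations of Direct Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $G$ is a finitely presented group with $H_1(G,\Z)=H_2(G,\Z)=0$, then $G^n$ has a presentation with the minimal number of generators and $O(\log n)$ relators. This improves Bridson's bound of $O((\log n)^3)$, and it is optimal whenever $G$ has a non-trivial finite quotient. For any finitely presented perfect group $G$, the number of relators needed to present $G^n$ is $hn+O(\log n)$, where $h$ is the minimal number of generators of $H_2(G,\Z)$.
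\end{abstract}

\maketitle

\section{Introduction}

The usual way to present a direct power $G^n$ is to present each factor and then declare that generators from different factors commute. This takes a quadratic number of relators, and homology shows that so many are needed unless $G$ is perfect. The purpose of this note is to determine, up to a logarithmic error, how many are needed when $G$ is perfect.

We write $d(\G)$ for the least size of a generating set of $\G$ and $\rho(\G)$ for the least number of relators in a finite presentation of $\G$. Homology has integer coefficients. The work of Hall \cite{hall}, and later of Wiegold and Wilson \cite{WW}, shows that $d(G^n)=O(\log n)$ when $G$ is finitely generated and perfect. Bridson \cite[Theorem 1.1]{B} estimated $\rho(G^n)$ for finitely presented perfect groups. He proved that $\rho(G^n)=\Theta(n)$ if $H_2G\neq 0$, and that $\rho(G^n)=O((\log n)^3)$ if $H_2G=0$. In the second case he obtained a logarithmic lower bound when $G$ has a non-trivial finite quotient. He obtained a logarithmic upper bound only when $d(G^n)$ is bounded, a condition that excludes such quotients. We close this gap.

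\begin{theorem}\label{t:main}
Let $G$ be a finitely presented perfect group. There is a constant $C$ such that, for all $n\ge 2$, the group $G^n$ has a presentation with $d(G^n)$ generators and at most $n\,d(H_2G)+C\log n$ relators. Moreover:
\smallskip

\noindent{\rm (1)} If $H_2G=0$, then $\rho(G^n)=O(\log n)$.
\smallskip

\noindent{\rm (2)} If $H_2G=0$ and $G$ has a non-trivial finite quotient, then $\rho(G^n)=\Theta(\log n)$.
\smallskip

\noindent{\rm (3)} In general $\rho(G^n)=n\,d(H_2G)+O(\log n)$, and the error term is $\Theta(\log n)$ if $G$ has a non-trivial finite quotient.
\end{theorem}

The hypothesis on finite quotients cannot be dropped: in Section \ref{s:ex} we describe a non-trivial group for which $\rho(G^n)$ is bounded.

For $n=2^k$ we use $O(k)$ generators indexed by binary digits, as in \cite[Proposition 2.6]{B}. The difficulty lies in the commutation relations among them. We combine many such relations into a single word, nested along a binary tree, in such a way that they can be recovered one at a time, starting from the root. Merging relators is a standard device in the study of short presentations (see \cite{GKKL}), and the inductive derivation of many commutation relations from a few is familiar from Baumslag's metabelian group \cite{Bau}. In those settings one can transport relations by conjugation. That is not possible here, since conjugation in $G^n$ does not move the factors.

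The proof gives no useful estimate of $C$. It also leaves open the following problem, which by Theorem \ref{t:main} has a positive answer when $G$ has a non-trivial finite quotient.

\begin{problem}
Is $\rho(G^n)=O(d(G^n))$ for every finitely presented group $G$ with $H_1G=H_2G=0$?
\end{problem}

\section{Proofs}

Until the proof of Theorem \ref{t:main}, $G$ is a fixed non-trivial finitely presented group with $H_1G=H_2G=0$. Implied constants depend only on $G$.

Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Iterated commutators are left-normed. If $A$ and $B$ are subgroups, $A^B$ is the subgroup generated by the $B$-conjugates of $A$. Elements and subgroups keep their names when we pass to a quotient.

We fix a finite generating set $X$ of $G$ that is \emph{not contained in the union of two proper normal subgroups}. To obtain one, start with any finite generating set and adjoin all products of two of its elements.

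A finitely presented perfect group need not be the normal closure of one element \cite{CL}, and for this reason we need the following notion. Given $g\in G$, call a subgroup $A\le G$ \emph{$g$-large} if $AM=G$ for every maximal normal subgroup $M$ with $g\notin M$. The groups $G/M$ are non-abelian and simple, so if $A$ is $g$-large then so are $\<g\>^A$ and $[A,\<g\>]$. Note also that every proper normal subgroup of $G$ lies in a maximal one.

\subsection{Merging commutation relations}

Define words
\[
Z_1=\alpha\beta\,[\gamma,b],\qquad Z_2=\beta\alpha\,[\gamma,b],\qquad Z_3=\beta\,[\gamma,b]\,\alpha^b
\]
in the variables $(\alpha,\beta,\gamma,b)$, and let $Z_4,Z_5,Z_6$ be obtained from them by replacing $b$ with $b^{-1}$. In applications, $\alpha$ and $\beta$ will be relators that are not yet known to be trivial.

In the next lemma, $u\mapsto u_0$ and $u\mapsto u_1$ are homomorphisms from $G$ to a group $\G$ whose images commute, and $\dot u=u_0u_1$. The corresponding images of a subgroup $A\le G$ are written $A_0$, $A_1$ and $\dot A$. If $g\in A$ and $J=\<g\>^A$, then
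\begin{equation}\label{e:J}
\text{any element centralising $\dot A$ and $g_1$ centralises $J_0$ and $J_1$.}
\end{equation}
Indeed $J_1=\<g_1\>^{\dot A}$ and $J_0\le \dot A J_1$.

\begin{lemma}\label{l:local}
Let $g\in A\le G$, with $A$ $g$-large, and let $b\in\G$ centralise $\dot G$. For $r=1,\dots,6$, suppose that $\alpha_r$ centralises $G_1$ and $g_0$, that $\beta_r$ centralises $G_0$ and $g_1$, and that $z_r=Z_r(\alpha_r,\beta_r,g_1,b)$ centralises $\dot A$. Then
\[
F=\{u\in G : [u_1,b]=1\}
\]
is a $g$-large normal subgroup of $G$.
\end{lemma}

\begin{proof}
The subgroup $F$ is normal because $b$ centralises $\dot G$. Put
\[
J=\<g\>^A,\qquad D=[J,\<g\>],\qquad E=\<D_0,D_1^b\>.
\]
The subgroup $D$ is $g$-large, is normal in $J$, and is generated by the elements $[h,g]$ with $h\in J$.
\smallskip

\emph{Step 1: $[f_1^b,f_0]$ is central in $E$ for every $f\in D$.} (Modulo the centre, these are the weak commutativity relations of Sidki \cite{Si}.)

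Let $c=g_1^b$, so that $[g_1,b]=g_1^{-1}c$. We have $g_1^{z_1}=g_1^c=g_1^{z_2}$, so (\ref{e:J}) applied to $z_1z_2^{-1}$ gives $J_0^{z_1}=J_0^{z_2}$. Now $G_1^{z_1}=G_1^{\beta_1g_1^{-1}c}$ commutes with $G_0^c$, and $G_0^{z_2}=G_0^{\alpha_2g_1^{-1}c}$ commutes with $G_1^c$. Hence the two subgroups
\[
L_\e=\<J_\e^{z_1},\,G_\e^c\>\qquad(\e=0,1)
\]
commute. For $h\in J$, the group $L=L_0L_1$ contains $\dot h=\dot h^{z_1}$ and $\dot h^c$, so it contains $[\dot h,c]=([h,g]_1)^b$. Thus $D_1^b\le L$.

Since $c$ normalises $D_1^b$, it follows that $D_1^b\le L_0'L_1'$, where the subgroups $L_\e'=cL_\e c^{-1}$ commute and $G_\e\le L'_\e$. Write $f_1^b=l_0l_1$ with $l_\e\in L'_\e$. As $f_1^b$ commutes with $\dot f^b=f_0f_1$, we have $[l_0,f_0][l_1,f_1]=1$. So $[f_1^b,f_0]=[l_0,f_0]$ lies in $L_0'\cap L_1'$, which is central in $L_0'L_1'\ge E$.
\smallskip

\emph{Step 2: for all $s,t\in D$ there is an automorphism of $E$ such that $u_0\mapsto (u^s)_0$ and $u_1^b\mapsto (u^t)_1^b$ for $u\in D$.}

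The group $A\times A$ acts on $A*A$ by conjugating the two free factors separately. Let $R$ be the kernel of the map $A*A\to\G$ given by $u\mapsto u_0$ on the first factor and $u\mapsto u_1^b$ on the second. Define $R'$ in the same way, with $u_0^{z_3}$ in place of $u_0$. Both kernels are invariant under the diagonal of $A\times A$, because $\dot A$ commutes with $b$ and $z_3$.

Since $g_1^b=\dot g\,(g_0^{-1})^b$, we have $z_3=p\,\dot g\,q$, where $p=\beta_3g_1^{-1}$ centralises $G_0$ and $q=(g_0^{-1}\alpha_3)^b$ centralises $G_1^b$. Therefore $u_0^{z_3}=((u^g)_0)^q$ and $u_1^b=(u_1^b)^q$, and so $R$ is the image of $R'$ under $(g,1)$. It follows that, for $h\in A$, the stabiliser of $R$ contains $(h^g,h)$ as well as $(h,h)$. Hence it contains $([h,g],1)$. It therefore contains $D\times 1$, and also $D\times D$, as required.
\smallskip

\emph{Step 3.} Fix $f\in D$, put $I=\<f\>^D$, and let $I'$ and $I''$ be its derived subgroups. By Steps 1 and 2, $I_1^b$ commutes with $I_0$ modulo the centre of $E$, so $(I'_1)^b$ commutes with $I_0$. The same argument for $z_4,z_5,z_6$ shows that $I_1'$ commutes with $I_0^b$. Thus $\<I_0',(I_0')^b\>$ commutes with $\<I_1',(I_1')^b\>$. For $u\in I'$, the equation $u_0u_1=u_0^bu_1^b$ shows that $u_1^{-1}u_1^b$ lies in both of these groups, so it is central in them. Consequently the homomorphisms $u\mapsto u_1$ and $u\mapsto u_1^b$ agree on $I''$; that is, $I''\le F$.

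If $M$ is a maximal normal subgroup with $g\notin M$, we may take $f\in D\smallsetminus M$, and then $I''M=G$. So $F$ is $g$-large.
\end{proof}

We apply this lemma at the vertices of a binary tree. For binary strings $x$ and $y$, we write $|x|$ for the length of $x$, and $y\le x$ if $y$ is a prefix of $x$. If $y\ne\emptyset$, then $y^*$ is obtained from $y$ by changing the last digit.

A \emph{$G$-tree of depth $m$} in a group $\G$ is a family of homomorphisms $G\to\G$, written $u\mapsto u_x$ and indexed by the strings with $|x|\le m$, such that
\[
u_x=u_{x0}u_{x1}\quad(|x|<m),\qquad [G_x,G_{y^*}]=1\quad(\emptyset\ne y\le x).
\]
Here $A_x$ denotes the image of a subgroup $A\le G$. The definition does not require the \emph{leaves}, that is, the groups $G_x$ with $|x|=m$, to commute with each other.

\begin{proposition}\label{p:merge}
Suppose given a $G$-tree of depth $m$ in $\G$ and elements $b_x(g)\in\G$, for $|x|<m$ and $g\in X$. Call $x$ \emph{idle} if $b_x(g)=1$ for all $g\in X$. Assume the following for each $x$.
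\begin{enumerate}
\item[(a)] Each $b_x(g)$ centralises $G_x$.
\item[(b)] If $\emptyset\ne y\le x$, then $b_x(g)$ commutes with $g_{y^*}$. It centralises all of $G_{y^*}$, except possibly when $y=w0$ with $w$ idle.
\item[(c)] In any quotient of $\G$, if for every $g\in X$ there is a $g$-large normal subgroup $F(g)$ of $G$ such that $b_x(g)$ centralises $F(g)_{x1}$, then every $b_x(g)$ centralises $G_{x1}$.
\end{enumerate}
Then the normal closure of all the subgroups $[\<b_x(g)\>,G_{x1}]$ is the normal closure of $6|X|$ elements.
\end{proposition}

\begin{proof}
For $1\le r\le 6$ and $g\in X$, put $z_r(x,g)=1$ if $|x|=m$, and otherwise
\[
z_r(x,g)=Z_r\big(z_r(x0,g),\,z_r(x1,g),\,g_{x1},\,b_x(g)\big).
\]
We show that the elements $z_r(\emptyset,g)$ have the required normal closure.

Work in an arbitrary quotient of $\G$, and call $w$ \emph{settled} if $b_x(g)$ centralises $G_{x1}$ whenever $x\ge w$, $|x|<m$ and $g\in X$. If $w$ is settled, then every $z_r(w,g)$ is trivial, by descending induction. It suffices to prove the following converse and apply it with $w=\emptyset$ and $A=G$.
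\smallskip

\emph{Claim. Suppose that for each $g\in X$ there is a $g$-large subgroup $A\ni g$ such that the six elements $z_r(w,g)$ centralise $A_w$. Then $w$ is settled.}
\smallskip

We use descending induction on $|w|$, the case $|w|=m$ being vacuous. Write $\alpha_r=z_r(w0,g)$ and $\beta_r=z_r(w1,g)$. The elements $b_x(g)$ and $g_{x1}$ commute with $g_x$ and with $g_{y^*}$ for $\emptyset\ne y\le x$, hence with $g_y$ for all $y\le x$. So $\alpha_r$ and $\beta_r$ commute with $g_{w0}$ and $g_{w1}$. By (b), $\beta_r$ centralises $G_{w0}$, and $\alpha_r$ centralises $G_{w1}$ unless $w$ is idle.

Each $b_w(g)$ centralises $G_{w1}$. This is trivial if $w$ is idle, and otherwise it follows from Lemma \ref{l:local} and (c). By (a), $b_w(g)$ also centralises $G_{w0}$. Thus $z_r(w,g)$ is the product, in some order, of $\beta_r$ and a conjugate of $\alpha_r$ by a power of $b_w(g)$. In particular it commutes with $g_{w1}$. By (\ref{e:J}) it centralises $J_{w0}$ and $J_{w1}$, where $J=\<g\>^A$ is $g$-large and contains $g$.

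Since $\beta_r$ and $b_w(g)$ centralise $J_{w0}$, so does $\alpha_r$. By induction $w0$ is settled, and therefore $\alpha_r=1$. Now $\beta_r=z_r(w,g)$ centralises $J_{w1}$, so $w1$ is settled too.
\end{proof}

Condition (c) is automatic when $b_x(g)$ does not depend on $g$, because the product of the subgroups $F(g)$ lies in no maximal normal subgroup of $G$.

\subsection{Common refinements}

Let $Q=G^4$, with factors $G_{\e\delta}$ indexed by $\e,\delta\in\{0,1\}$, and put $Q_\e=G_{\e0}G_{\e1}$. Let $\Lambda_0$ be the free product of two copies of $G\times G$, amalgamated along their diagonal subgroup $\Delta$. For $u\in G$, we denote $(u,1)$ and $(1,u)$ by $u_{0*}$ and $u_{1*}$ in the first copy, and by $u_{*0}$ and $u_{*1}$ in the second. Put $U=G_{0*}$ and $V=G_{1*}$. Define $\pi:\Lambda_0\to Q$ by
\[
\pi(u_{\e*})=u_{\e0}u_{\e1},\qquad \pi(u_{*\delta})=u_{0\delta}u_{1\delta}.
\]
This map is onto because $G$ is perfect. The next lemma is the only place where we use $H_2G=0$; the idea is that of \cite[Proposition 2.3]{B}.

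\begin{lemma}\label{l:ker}
The kernel of $\pi:\Lambda_0\to Q$ is $[U^{\Lambda_0},V^{\Lambda_0}]$.
\end{lemma}

\begin{proof}
This subgroup lies in the kernel. The group $\Lambda_0$ is perfect and is the normal closure of $\Delta$, so $\Lambda_0=U^{\Lambda_0}V^{\Lambda_0}$. Killing $V$ in $\Lambda_0$ leaves the second copy of $G\times G$, so $V^{\Lambda_0}$ is the kernel of $\Lambda_0\to Q\to Q_0$. Together with the symmetric statement, this gives $\ker\pi= U^{\Lambda_0}\cap V^{\Lambda_0}$. Thus $\Lambda_0/[U^{\Lambda_0},V^{\Lambda_0}]$ is a perfect central extension of $Q$. It equals $Q$, because $H_1Q=H_2Q=0$ (see \cite[\S5]{Mi}).
\end{proof}

Let $\Lambda$ be the free product of $\Lambda_0$ with the free group on two tuples $\xi=(\xi_a)_{a\in X}$ and $\eta=(\eta_a)_{a\in X}$. Extend $\pi$ to $\Lambda$ by $\pi(\xi_a)=\pi(a_{0*})$ and $\pi(\eta_a)=\pi(a_{1*})$, and let $K$ be the kernel of the extended map.

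\begin{lemma}\label{l:refine}
There are a finite set $\C\subset K$ and a tuple $\phi=(\phi_a)_{a\in X}$ in $\Lambda$, with $\pi(\phi_a)=\pi(a_{0*}a_{1*})$, that have the following property. In any quotient of $\Lambda$ in which
\[
{\rm(i)}\quad [V^c,U]=1\ \text{ for all } c\in\C\qquad\text{and}\qquad {\rm(ii)}\quad \Delta\le\<\phi\>^\Delta,
\]
the image of $K\cap\Lambda_0$ is trivial, $U\le\<\xi\>^U$ and $V\le\<\eta\>^V$.
\end{lemma}

\begin{proof}
Since $Q_0$ is the normal closure of $\pi(U)$, we can choose $\lambda_1=1,\lambda_2,\dots,\lambda_l$ in $\Lambda_0\cap\pi^{-1}(Q_0)$ such that $P_0=\<U^{\lambda_1},\dots,U^{\lambda_l}\>$ maps onto $Q_0$. The subgroup
\[
W=[\<\eta\>^V,V^{\lambda_1},\dots,V^{\lambda_l}]
\]
maps onto $\pi(V)$, because $G$ is perfect. Choose $\eta_a'\in W$ with $\pi(\eta_a')=\pi(\eta_a)$. Define $P_1$ and $\xi'_a$ symmetrically, interchanging $(U,\xi,Q_0)$ with $(V,\eta,Q_1)$, and put $\phi_a=\xi_a'\eta_a'$.

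First we impose the relations $[V^c,U]=1$ for \emph{all} $c\in K$, so that $U^K$ commutes with $V^K$. The map $\pi$ is still defined. We claim that these relations have three consequences.
\begin{enumerate}
\item[(A)] $\<U,\xi'\>$ commutes with $\<V,\eta'\>$.
\item[(B)] There are commuting finitely generated subgroups $N'\ge\<\eta'\>$ and $P'\ge P_0$ with $V\le N'P'$. The same holds for $\xi'$, $P_1$ and $U$.
\item[(C)] The further relations $[V,P_0]=[U,P_1]=1$ kill $K\cap\Lambda_0$.
\end{enumerate}

Each $N_i=(V^K)^{\lambda_i}$ is normal in $V^{\lambda_i}K=VK$, and $\<\eta\>^V\le VK$. So $W$ lies in $N=\bigcap_iN_i$, and $N\le V^K$. Symmetrically, $\<\xi'\>\le U^K$. This proves (A).

The group $P=P_0^K$ is generated by the subgroups $(U^K)^{\lambda_i}$, so it commutes with $N$. It is the normal closure of $U$ in $PK=\pi^{-1}(Q_0)$, and hence is normalised by $V$. As $\lambda_i\in KP$, all the $N_i$ have the same image in $VPK/P$. This image contains that of the perfect group $V$, so
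\[
V\le [N_1,\dots,N_l]P\le NP.
\]
Write each of the finitely many generators of $V$ as a product of an element of $N$ and an element of $P$. Adjoining these elements to $\<\eta'\>$ and $P_0$ respectively, we obtain (B).

For (C), note that every $\lambda\in\Lambda$ has the form $p_0cp_1$ with $p_\e\in P_\e$ and $c\in K$. Given the further relations, $[V^\lambda,U]=[V^c,U]^{p_1}=1$, and Lemma \ref{l:ker} applies.

Once generators for the subgroups in (B) have been lifted to $\Lambda$, assertions (A) and (B) amount to finitely many equations. Also, $K\cap\Lambda_0$ is finitely generated as a normal subgroup of $\Lambda_0$, since $Q$ is finitely presented. So there is a finite set $\C\subset K$ such that (A), (B) and (C) already follow from (i).

Now consider a quotient satisfying (i) and (ii). By (A),
\[
\Delta\le\<\phi\>^\Delta\le\<\xi'\>^U\<\eta'\>^V,
\]
and hence $V=[V,\Delta]\le\<\eta'\>^V$. By (B), $V$ normalises $N'$, so $V\le N'$ and $[V,P_0]=1$. Symmetrically $[U,P_1]=1$, and so $K\cap\Lambda_0$ is killed, by (C). It follows that $V^{\lambda_i}=V$ for all $i$. Therefore $W\le\<\eta\>^V$, and $V\le\<\eta'\>^V\le\<\eta\>^V$. The argument for $U$ is the same.
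\end{proof}

The last two conclusions have the same form as hypothesis (ii). This will allow us to pass (ii) from a vertex of the tree to its children without adding relations.

\subsection{Constructing a tree}

Fix $k\ge2$. We regard $G^{2^k}$ as the group of $G$-valued functions on the set $\Omega$ of infinite binary strings $\omega$ with $\omega_j=0$ for all $j>k$. For $u\in G$ and $Y\subset\Omega$, let $u|_Y$ be the function equal to $u$ on $Y$ and to $1$ elsewhere. Put
\[
\Omega(x)=\{\omega\in\Omega:\omega\ge x\},\qquad \Omega(x,j,\delta)=\{\omega\in\Omega(x):\omega_j=\delta\}.
\]

\begin{proposition}\label{p:tree}
There is a group $\G$, having a presentation with $O(k)$ generators and $O(k)$ relators, that is generated by the leaves of a $G$-tree of depth $k$. There are also homomorphisms $\sigma:\G\to G^{2^k}$ and $\psi_{x,j}:G\to\G$, for $|x|<j\le k$, such that:
\begin{enumerate}
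\item[(T1)] $\sigma(u_x)=u|_{\Omega(x)}$ and $\sigma\psi_{x,j}(u)=u|_{\Omega(x,j,1)}$;
\item[(T2)] $\psi_{x,j}(u)^{t_x}=\psi_{x,j}(u^t)$ for all $t,u\in G$;
\item[(T3)] $\psi_{x,j}(G)$ centralises $G_{y^*}$ whenever $\emptyset\ne y\le x$;
\item[(T4)] if $x\le x'$ and $|x'|\le k$, then $G_{x'}\le\<G_x,\ \psi_{x,j}(G): |x|<j\le k\>$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\G_1$ be the free product of $k$ copies of $G\times G$, amalgamated along their diagonals. It has a presentation with $O(k)$ generators and relators. For $a\in X$, let $a_\emptyset$ be the diagonal element $(a,a)$. If $j\le k$, let $a(\emptyset,j,0)$ and $a(\emptyset,j,1)$ be the elements $(a,1)$ and $(1,a)$ of the $j$-th copy. If $j>k$, let them be $a_\emptyset$ and $1$. Define $\sigma:\G_1\to G^{2^k}$ by $a(\emptyset,j,\delta)\mapsto a|_{\Omega(\emptyset,j,\delta)}$.
\smallskip

\emph{The words.} Fix words in the symbols $a_{\e*},a_{*\delta},\xi_a,\eta_a$ $(a\in X)$ that represent the elements $c\in\C$ and $\phi_a$ of Lemma \ref{l:refine}. Fix also words $w_{a\e\delta}$, involving only the generators of $\Lambda_0$, with $\pi(w_{a\e\delta})=a_{\e\delta}$.

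A \emph{cell} is a pair $(x,j)$ consisting of a binary string $x$ and an integer $j\ge|x|+2$. Its \emph{time} is $2|x|+j$. To each cell we attach the substitution $\theta_{x,j}$, with values in $\G_1$, given by
\begin{align*}
a_{\e*}&\mapsto a_{x\e}, & \xi_a&\mapsto\phi_a(x0,j-2),\\
a_{*\delta}&\mapsto a(x,j,\delta), & \eta_a&\mapsto\phi_a(x1,j-2).
\end{align*}
The elements in the left-hand column are defined by induction on $|x|$:
\[
a_{x\e}=a(x,|x|+1,\e),\qquad a(x\e,j,\delta)=\theta_{x,j}(w_{a\e\delta}).
\]
Those on the right, and further elements $\zeta_c(x,j)$ for $c\in\C$, are then defined by induction on $j$. If $(x,j)$ is not a cell, put $\phi_a(x,j)=a_x$ and $\zeta_c(x,j)=1$. If it is a cell, put
\[
\phi_a(x,j)=\theta_{x,j}(\phi_a),\qquad
\zeta_c(x,j)=\zeta_c(x0,j-1)\;\theta_{x,j}(c)\;\zeta_c(x1,j-1).
\]
The same inductions show that $\sigma(a(x,j,\delta))=a|_{\Omega(x,j,\delta)}$, that $\sigma\theta_{x,j}$ factors through $\pi$, and that $\sigma(\phi_a(x,j))=\sigma(a_x)$ and $\sigma(\zeta_c(x,j))=1$.

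Let $L(x,j)$ be the subgroup generated by the elements $a(x,j',\delta)$ with $|x|<j'\le j$. If $(x,j)$ is a cell, then $L(x,j)$ contains $L(x0,j)$, $L(x1,j)$, the image of $\theta_{x,j}$, and the elements $\zeta_c(x,j)$.
\smallskip

\emph{The induction.} Say that a cell $(x,j)$ is \emph{solved} in a quotient of $\G_1$ if, in that quotient, $\theta_{x,j}$ is the composite of $\pi$ and a homomorphism defined on $Q$, and every $\zeta_c(x,j)$ commutes with every $a_{x0}$ and $a_{x1}$. We construct quotients $\G_1\to\G_2\to\cdots$, each obtained from the last by killing a bounded number of elements of $\ker\sigma$, such that all cells of time at most $\tau$ are solved in $\G_\tau$. There are no cells of time at most $1$.

Suppose that $\G_{\tau-1}$ has been constructed. Whenever $j>|x|$ and $2|x|+j\le\tau+1$, the following hold in it.
\begin{enumerate}
\item[(F1)] The assignments $(a,1)\mapsto a(x,j,0)$ and $(1,a)\mapsto a(x,j,1)$ define a homomorphism on $G\times G$, which sends $(a,a)$ to $a_x$.
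\item[(F2)] $L(x,j)$ centralises $G_{y^*}=\<a_{y^*}:a\in X\>$ for $\emptyset\ne y\le x$.
\end{enumerate}
This is clear if $x=\emptyset$. If $x=w\e$, then the cells $(w,j')$ with $|x|<j'\le j$ are solved. This gives (F1) and the case $y=x$ of (F2). The other cases follow from $L(x,j)\le L(y,j)$.

The cells of time $\tau$ are the pairs $(x,\tau-2|x|)$ with $|x|<m$, where $m=\lfloor(\tau+1)/3\rfloor$. Taking $j=|x|+1$ in (F1) and (F2), we see that the elements $a_x$ with $|x|\le m$ define a $G$-tree of depth $m$. We now add the relations
\begin{equation}\label{e:root}
\zeta_c(\emptyset,\tau)=1\quad(c\in\C),\qquad \phi_a(\emptyset,\tau)=a_\emptyset\quad(a\in X).
\end{equation}

Let $(x,j)$ be a cell of time $\tau$. We claim that $\zeta_c(x,j)$ centralises $G_x$. If $x=\emptyset$, this follows from (\ref{e:root}). If $x=w\e$, then the cell $(w,j+1)$ has time $\tau-1$ and is solved, so
\[
\zeta_c(w,j+1)=\zeta_c(w0,j)\,\zeta_c(w1,j)
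\]
and this product centralises $G_x$. The factor $\zeta_c(x^*,j)$ centralises $G_x$ by (F2), and the claim follows.

For each $c\in\C$ we may therefore apply Proposition \ref{p:merge} with $b_x(g)=\zeta_c(x,\tau-2|x|)$. We have just checked (a), while (b) follows from (F2) and (c) is automatic. Thus $6|X||\C|$ further relators make every $\zeta_c(x,j)$ of time $\tau$ centralise $G_{x1}$, and hence also $G_{x0}$. These relators lie in $\ker\sigma$, because the elements $\zeta_c(x,j)$ do. Let $\G_\tau$ be the resulting group.

It remains to show that $\theta_{x,j}$ factors through $\pi$ for each cell $(x,j)$ of time $\tau$. By (F1), it defines a homomorphism $\Lambda\to\G_\tau$ taking $U,V,\Delta$ onto $G_{x0},G_{x1},G_x$. Write $\zeta_c(x,j)=\alpha\,\theta_{x,j}(c)\,\beta$, as in its definition. By (F2), $\alpha$ centralises $G_{x1}$ and $\beta$ centralises $G_{x0}$. Hence
\[
G_{x1}^{\,\theta_{x,j}(c)}=G_{x1}^{\,\alpha^{-1}\zeta_c(x,j)\beta^{-1}}=G_{x1}^{\,\beta^{-1}}
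\]
commutes with $G_{x0}$. This is hypothesis (i) of Lemma \ref{l:refine}.

Hypothesis (ii) holds at the cell $(\emptyset,\tau)$ by (\ref{e:root}). If it holds at $(x,j)$, then the lemma shows that it holds at $(x0,j-2)$ and $(x1,j-2)$, when these are cells. So it holds at every cell of time $\tau$, and each of the corresponding maps $\theta_{x,j}$ kills $K\cap\Lambda_0$.

Finally, we show by descending induction on $|x|$ that $\theta_{x,j}$ kills $K$ and that $\phi_a(x,j)=a_x$. We have $\phi_a(x\e,j-2)=a_{x\e}$, by definition or by induction. So $\theta_{x,j}$ kills the elements $\xi_a^{-1}a_{0*}$ and $\eta_a^{-1}a_{1*}$, which together with $K\cap\Lambda_0$ normally generate $K$. Then $\phi_a(x,j)=a_{x0}a_{x1}=a_x$. Thus all cells of time $\tau$ are solved.
\smallskip

\emph{Conclusion.} Take $\G=\G_{3k}$ and $\psi_{x,j}(a)=a(x,j,1)$. Then $\G$ has a presentation of the required size, it contains a $G$-tree of depth $k$, and (T1) holds. Properties (T2) and (T3) follow from (F1) and (F2). Property (T4) follows from (F1) and the inclusion $G_{x'}\le L(x,k)$ for $x'>x$. Every cell with $j\le k$ is solved, so $a(x,j,\delta)=a(x0,j,\delta)a(x1,j,\delta)$ for these cells. Applying this repeatedly, we express each generator $a(\emptyset,j,\delta)$ as a product of elements $a_x$ with $|x|=j$. Hence the leaves generate $\G$.
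\end{proof}

\subsection{Making the leaves commute}

\begin{theorem}\label{t:power}
The group $G^{2^k}$ has a presentation with $O(k)$ generators and $O(k)$ relators.
\end{theorem}

\begin{proof}
We add relations to the group $\G$ of Proposition \ref{p:tree}. For $1\le i<p\le k$ and $i<j\le k$, the \emph{task} $(i,p,j)$ is to impose the relations
\begin{equation}\label{e:task}
[G_x,\psi_{w1,j}(G)]=1\qquad(|w|=i-1,\ \ x\ge w0,\ \ |x|=p).
\end{equation}
By (T1) they are satisfied in $G^{2^k}$. They imply the corresponding relations for shorter strings $x\ge w0$, and their analogues for $p=i$ already hold by (T3).

Suppose that all tasks have been performed. If $x\ge w0$ and $x'\ge w1$ have length $k$, then $G_x$ commutes with $G_{w1}$ and with every $\psi_{w1,j}(G)$, hence with $G_{x'}$ by (T4). So the leaves commute, and they define an epimorphism from $G^{2^k}$ onto our group. Its composite with $\sigma$ is the identity, so it is an isomorphism. It therefore suffices to perform all the tasks using $O(k)$ relators.

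We proceed in rounds. A task $(i,p,j)$ is \emph{ready} if it has not been performed, but those of $(i,p-1,j)$ and $(i,p,j-1)$ that are tasks have been. For given $i$ and $p$, at most one task is ready.
\smallskip

\emph{Claim. For any $S\subset\{1,\dots,k\}$, all the ready tasks $(i,p,j)$ with $i\notin S$ and $p\in S$ can be performed together using $6|X|$ relators.}
\smallskip

Call these tasks \emph{chosen}. For $|x|=p-1$ and $g\in X$, put
\[
b_x(g)=\prod\psi_{w1,j}(g).
\]
The product runs, in order of increasing $i$, over the chosen tasks $(i,p,j)$ for which the $i$-th digit of $x$ is $0$, and $w$ is the prefix of $x$ of length $i-1$. Note that $x$ is idle if $p\notin S$. We check the hypotheses of Proposition \ref{p:merge}.

Let $\psi=\psi_{w1,j}$ be one of the maps occurring in $b_x$. Since its task is ready, $\psi(G)$ centralises $G_v$ whenever $v\ge w0$ and $|v|\le p-1$. This gives (a), and it gives (b) for $|y|>i$. For $|y|<i$, (b) follows from (T3). If $|y|=i$, then $y=w0$, and $w$ is idle because $i\notin S$. In this case we need only that $\psi(g)$ commutes with $g_{w1}$, which follows from (T2).

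For (c), suppose that in some quotient each $b_x(g)$ centralises $F(g)_{x1}$, where $F(g)$ is normal and $g$-large. We prove the stronger assertion that
\begin{equation}\label{e:each}
\text{$\psi(G)$ centralises $G_{x1}$ for every $\psi$ occurring in $b_x$.}
\end{equation}
Let $\psi=\psi_{w1,j}$ give the first factor. The group $G_{w1}$ centralises $G_{x1}$, and by (T3) it centralises the later factors. So for $t\in G$ the element
\[
b_x(g)^{t_{w1}}\,b_x(g)^{-1}=\psi(g^tg^{-1})
\]
centralises $F(g)_{x1}$. In other words, $\psi([G,\<g\>])$ centralises $F(g)_{x1}$.

Let $F$ be the set of $u\in G$ such that $u_{x1}$ centralises $\psi(G)$. This is a normal subgroup, because $G_x$ centralises $\psi(G)$. Let $M$ be any maximal normal subgroup of $G$. By the choice of $X$, no maximal normal subgroup contains all the groups $[G,\<g\>]$ with $g\in X\smallsetminus M$, so these normal subgroups generate $G$. Hence $F$ contains $\bigcap_{g\in X\smallsetminus M}F(g)$. This intersection maps onto $G/M$, since it contains the iterated commutator of its terms. As $M$ was arbitrary, $F=G$. We may now delete the first factor of $b_x$ and repeat the argument. This proves (\ref{e:each}).

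By Proposition \ref{p:merge}, we can make every $b_x(g)$ centralise $G_{x1}$ by adding $6|X|$ relators, all of which are consequences of the chosen relations (\ref{e:task}). Conversely, (\ref{e:each}) holds in the resulting group, as we may take $F(g)=G$. So each $\psi(G)$ occurring in $b_x$ centralises $G_{x1}$ and $G_x$, and hence $G_{x0}$. This proves the claim.
\smallskip

It remains to choose the sets $S$. Give the task $(i,p,j)$ the weight $4^{-p-j}$, and let $\mu$ be the total weight of the ready tasks. Initially the ready tasks are the $(i,i+1,i+1)$, so $\mu<1$. If $S$ is selected uniformly at random, each ready task is chosen with probability $1/4$. So for some $S$ the chosen tasks have total weight at least $\mu/4$. A task that becomes ready is an immediate successor of one just performed, and each task has at most two immediate successors, each with a quarter of its weight. Thus this round replaces $\mu$ by at most $7\mu/8$.

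As long as any task remains, some task is ready, and then $\mu\ge 16^{-k}$. Since $(7/8)^{21}<1/16$, all tasks are performed within $21k$ rounds.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}
The remaining steps follow \cite{B}. Suppose first that $H_2G=0$; we may assume that $G\neq1$. Take the least $k\ge2$ with $n\le 2^k$, and write $G^{2^k}=G^n\times G^{2^k-n}$. As $G$ is perfect, the second factor is the normal closure of its diagonal subgroup, so it can be killed with $d(G)$ relators. By Theorem \ref{t:power}, $G^n$ has a presentation with $O(\log n)$ generators and relators.

In general, the universal central extension $\widetilde G$ of $G$ satisfies $H_1\widetilde G=H_2\widetilde G=0$, and the kernel of $\widetilde G\to G$ is $H_2G$ (see \cite[\S5]{Mi}). This kernel is a finitely generated abelian group, so $\widetilde G$ is finitely presented. We apply the first case to $\widetilde G$ and add $n\,d(H_2G)$ relators to pass from $\widetilde G^n$ to $G^n$. Tietze transformations then replace the generators with a generating set of size $d(G^n)$, at the cost of $d(G^n)=O(\log n)$ further relators. This proves the upper bounds.

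If a perfect group has a presentation with $s$ generators and $r$ relators, then the second homology of the presentation complex is free abelian of rank $r-s$, and it maps onto the second homology of the group. By the K\"unneth formula $H_2(G^n)\cong(H_2G)^n$, so
\begin{equation}\label{e:lower}
\rho(G^n)\ge n\,d(H_2G)+d(G^n).
\end{equation}
If $G$ maps onto a finite group of order $q>1$, then $G^n$ has at least $n$ distinct homomorphisms to that group, whence $d(G^n)\ge\log_q n$. This proves the lower bounds.
\qed

\section{Examples}\label{s:ex}

\subsection{Finite groups}

The problem of improving the cubic estimate for finite groups was raised in \cite[\S3.3]{B}. For every non-trivial finite perfect group $G$, Theorem \ref{t:main} gives $\rho(G^n)=n\,d(H_2G)+\Theta(\log n)$. For instance,
\[
\rho({\rm SL}(2,5)^n)=\Theta(\log n)\qquad\text{and}\qquad\rho(A_5^n)=n+\Theta(\log n).
\]

\subsection{A group whose powers have bounded presentations}

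Some hypothesis is needed for the logarithmic lower bound. We deduce this from a theorem of Krsti\'c and McCool \cite{KM}: if $R$ is a finitely presented associative unital ring, then the Steinberg group $\St_5(R)$ is finitely presented.

\begin{proposition}
There is a non-trivial finitely presented group $G$, with $H_1G=H_2G=0$, for which $\rho(G^n)$ is bounded.
\end{proposition}

\begin{proof}
Let $R$ be the unital ring with generators $x,x',s,s',p,q$ and relations
\[
xx'=x'x=s's=qp=1,\quad xs=s(x+1),\quad s'x=(x+1)s',\quad xp=p.
\]
This ring is non-zero. Indeed it acts on $W=\bigoplus_{m\ge1}W_m$, where the $W_m$ are copies of a $\Q$-vector space of countably infinite dimension. Here $x$ is multiplication by $m$ on $W_m$, the maps $s$ and $s'$ are the forward and backward shifts, $p$ is an isomorphism of $W$ onto $W_1$, and $q$ is a left inverse of $p$.

If $x+m$ has an inverse $y$ in $R$, then $s'ys$ is an inverse of $x+m+1$, and $qyp$ is an inverse of $m+1$. By induction, all positive integers are units in $R$. Hence $R[t]/(f_n)\cong R^n$, where $t$ is central and $f_n=(t-1)\cdots(t-n)$.

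Put $G=\St_5(R)$. It is a standard consequence of the Steinberg relations that $\St_5(R^n)\cong G^n$, and that this group is obtained from $\St_5(R[t])$ by killing the single element $x_{12}(f_n)$. Since the ring $R[t]$ is finitely presented, we have $\rho(G^n)\le\rho(\St_5(R[t]))+1$ for all $n$. The group $G$ is non-trivial and perfect, and $H_2G=0$ by (\ref{e:lower}).
\end{proof}

\end{document}
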